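\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sh}{sh}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mesh}[3]{%
\begin{tikzpicture}[scale=0.33,baseline=(current bounding box.center)]
\foreach \x/\y in {#3} \fill[black!30] (\x,\y) rectangle +(1,1);
\draw (0.01,0.01) grid (#1+0.99,#1+0.99);
\foreach \x/\y in {#2} \filldraw (\x,\y) circle (6pt);
\end{tikzpicture}}

\begin{document}

\title[Describing forbidden Robinson--Schensted shapes]{Describing forbidden Robinson--Schensted shapes with permutation patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
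\keywords{Permutation patterns, Young tableaux, Greene's theorem}

\begin{abstract}
Magnusson and Ulfarsson asked for a pattern description of the permutations whose Robinson--Schensted shape does not contain a given partition $\lambda$. We give a finite description for every $\lambda$, using decorated patterns whose regions are required to avoid monotone patterns. We also determine how long these monotone patterns have to be: decorations of length at most $m$ suffice if and only if the second row and the second column of $\lambda$ have at most $m+1$ cells. In particular, mesh patterns suffice only for hooks and for hooks with the cell $(2,2)$ added. Finally, we characterize all sets of shapes whose permutations have a finite description by decorated patterns.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We identify a permutation $\pi$ with its set of \emph{entries}, the points $(i,\pi(i))$ in the plane, and write $|\pi|$ for their number. We identify a partition $\lambda$ with its Young diagram, so that the \emph{cell} $(a,b)$, in row $a$ and column $b$, belongs to $\lambda$ when $\lambda_a\ge b$. The length of column $b$ is denoted $\lambda'_b$. The Robinson--Schensted correspondence sends $\pi$ to a pair of standard Young tableaux. Their common diagram is the \emph{shape} of $\pi$, denoted $\sh(\pi)$. This paper is about the sets
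\[
\A(\lambda)=\{\pi : \lambda\not\subseteq\sh(\pi)\}.
\]

Schensted~\cite{Sch} proved in 1961 that the first row and the first column of $\sh(\pi)$ measure the longest increasing and the longest decreasing subsequence of $\pi$. So if $\lambda$ is a row or a column, then $\A(\lambda)$ is described by one forbidden pattern. Other cells behave differently, because adding an entry to a permutation can remove a cell from its shape. For example, $25314$ contains the pattern $2413$, and yet
\[
\sh(2413)=(2,2),\qquad \sh(25314)=(3,1,1).
\]
Classical patterns therefore cannot describe $\A((2,2))$. An observation of Atkinson~\cite{Atk} amounts to a description of this set by four mesh patterns. Magnusson and Ulfarsson~\cite{MU} rediscovered that description by computer, found one for the partition $(3,2)$, and asked whether $\A(\lambda)$ can be described for general $\lambda$.

There are partial results in both directions. Crites, Panova and Warrington~\cite{CPW} showed that if $\pi$ contains a separable pattern, then $\sh(\pi)$ contains the shape of that pattern. Adin and Roichman~\cite{AR} showed that if $\sh(\pi)$ contains a rectangle, then $\pi$ contains a pattern whose shape is that rectangle. Albert~\cite{Alb} determined the sets of shapes whose permutations can be described by classical patterns.

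We answer the question of Magnusson and Ulfarsson for every $\lambda$, using the decorated patterns of \'Ulfarsson~\cite{U}. For a rectangle with $a$ rows and $b$ columns we obtain an explicit list of patterns of length $ab$ (Theorem~\ref{thm:cell}), and the lists for other partitions are built from these. We prove that the decorations we use are as short as possible, which also decides when mesh patterns are enough (Theorem~\ref{thm:main}). We then prove the analogue of Albert's classification for decorated patterns (Theorem~\ref{thm:sets}).

We begin by recalling the patterns and the facts about shapes that we need.

\section{Patterns and shapes}

\subsection{Mesh patterns and decorated patterns}
An \emph{occurrence} in $\pi$ of a permutation $w$ of length $k$ is a set $X$ of $k$ entries of $\pi$ in the same relative order as $w$. In this role $w$ is called a \emph{classical pattern}, and we call its entries \emph{points}. We write $\iota_\ell=12\dotsm\ell$ and $\delta_\ell=\ell\dotsm21$ for the monotone patterns.

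The horizontal and vertical lines through the points of $w$ cut the plane into \emph{boxes} $(u,v)$, where $0\le u,v\le k$. Given an occurrence $X$, an entry of $\pi\setminus X$ lies in box $(u,v)$ if exactly $u$ entries of $X$ are to its left and exactly $v$ are below it. A box is \emph{inverted with} a point of $w$ if it lies northwest or southeast of that point, and is \emph{aligned with} the point otherwise. Thus an entry forms an inversion with a point of $X$ exactly when its box is inverted with that point.

A \emph{mesh pattern}, as defined by Br\"and\'en and Claesson~\cite{BC}, is a classical pattern with some boxes shaded. An occurrence must leave the shaded boxes empty. The following more general notion is from~\cite{U}.

\begin{definition}
A \emph{decorated pattern} is a classical pattern $w$ together with finitely many \emph{decorations} $(C,q)$, where $C$ is a set of boxes of $w$ and $q$ is a nonempty classical pattern. An occurrence is an occurrence of $w$ such that, for each decoration $(C,q)$, the entries lying in the boxes of $C$, taken together, have no occurrence of $q$.

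The \emph{length} of the decorated pattern is $|w|$. Its \emph{rank} is the largest length of a pattern $q$ in its decorations, or $0$ if it has none. It is \emph{monotone} if every $q$ is increasing or decreasing.
\end{definition}

Classical patterns are the patterns of rank $0$, and mesh patterns are those of rank at most $1$. We allow $w$ to be empty, in which case it has a single box. In~\cite{U} the patterns $q$ may themselves be decorated, but here they are always classical. A permutation \emph{contains} a pattern if it has an occurrence of it, and \emph{avoids} it otherwise. We write $\Av(P)$ for the set of permutations avoiding every member of $P$.

\subsection{Greene's theorem}
For a set $Y$ of entries, let $c_i(Y)$ be the largest size of a union of $i$ increasing subsequences of $Y$, and let $d_j(Y)$ be the largest size of a union of $j$ decreasing subsequences. Subsequences may be empty, and $c_0=d_0=0$.

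\begin{theorem}[Greene~\cite{Gr}]
If $\mu=\sh(\pi)$, then $c_i(\pi)=\mu_1+\dots+\mu_i$ and $d_j(\pi)=\mu'_1+\dots+\mu'_j$ for all $i$ and $j$.
\end{theorem}

It follows that reversing a permutation transposes its shape. It also follows that a set of entries avoids $\delta_{i+1}$ if and only if it is a union of $i$ increasing subsequences, and similarly for $\iota_{j+1}$. We need one more fact, which is part of the insertion algorithm~\cite{Sch}: the shapes of the prefixes of $\pi$ form an increasing chain, with one cell added at each step.

For $i,j\ge0$ we define
\[
e_{ij}(\pi)=c_i(\pi)+d_j(\pi)-|\pi|.
\]

\begin{lemma}\label{lem:excess}
Let $\mu=\sh(\pi)$.
\begin{enumerate}
\item We have $e_{ij}(\pi)\le ij$. Equality holds if and only if $(i+1,j+1)\notin\mu$ and, in addition, either $ij=0$ or $(i,j)\in\mu$.
\item A cell $(a,b)$ belongs to $\mu$ if and only if $e_{ij}(\pi)<ij$ for all $0\le i<a$ and $0\le j<b$.
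\end{enumerate}
\end{lemma}

\begin{proof}
By Greene's theorem and inclusion--exclusion,
\[
e_{ij}(\pi)=\#\{(x,y)\in\mu: x\le i,\ y\le j\}-\#\{(x,y)\in\mu: x>i,\ y>j\}.
\]
This gives (1). If $(a,b)\in\mu$, then $(i+1,j+1)\in\mu$ for all $i<a$ and $j<b$, so the inequalities in (2) hold. If $(a,b)\notin\mu$, choose a coordinatewise minimal cell $(i+1,j+1)\notin\mu$ with $i<a$ and $j<b$. Then $e_{ij}(\pi)=ij$ by (1).
\end{proof}

\section{Finding the patterns that produce a cell}

\subsection{Colouring the boxes}
Fix $a,b\ge0$. Let $w$ be a permutation whose shape is the rectangle with $a$ rows and $b$ columns. It has length $ab$, and is empty if $ab=0$. Let $\chi$ be a colouring of the boxes of $w$ with red and blue.

\begin{definition}\label{def:patterns}
The \emph{full pattern} $F_{ab}(w,\chi)$ is $w$ with the following decorations.
\begin{enumerate}
\item For every decreasing subsequence $D$ of $w$, the set of red boxes that are inverted with every point of $D$ must avoid $\delta_{a+1-|D|}$.
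\item For every increasing subsequence $I$ of $w$, the set of blue boxes that are aligned with every point of $I$ must avoid $\iota_{b+1-|I|}$.
\end{enumerate}
Here $D$ and $I$ may be empty. For $a,b\ge1$, the \emph{reduced pattern} $G_{ab}(w,\chi)$ is obtained by keeping only the decorations with $|D|\ge2$ or $|I|\ge2$, and removing from each of them the boxes to the right of the last point of $w$.
\end{definition}

Since $|D|\le a$ and $|I|\le b$, the patterns in these decorations are nonempty. A reduced pattern is monotone and has rank at most $\max(a,b)-1$.

The full pattern has a simple meaning. Let $X$ be an occurrence of $w$, and let $R$ and $B$ be the sets of entries in red and in blue boxes. Then $X$ is an occurrence of $F_{ab}(w,\chi)$ if and only if
\begin{equation}\label{eq:full}
X\cup R\text{ avoids }\delta_{a+1}\quad\text{and}\quad X\cup B\text{ avoids }\iota_{b+1}.
\end{equation}

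The next proof uses families of increasing and decreasing subsequences that cover the permutation and meet pairwise. These are the orthogonal families of Frank~\cite{Fr}. Their intersection is a subsequence of rectangular shape, as in the result of Adin and Roichman~\cite{AR}. What we add is that the boxes of this subsequence separate the two families.

\begin{lemma}\label{lem:full}
We have $e_{ab}(\pi)=ab$ if and only if $\pi$ contains one of the full patterns $F_{ab}(w,\chi)$.
\end{lemma}

\begin{proof}
If \eqref{eq:full} holds, then $c_a(\pi)\ge|X|+|R|$ and $d_b(\pi)\ge|X|+|B|$. Hence $e_{ab}(\pi)\ge|X|=ab$, and Lemma~\ref{lem:excess} gives equality.

Now suppose that $e_{ab}(\pi)=ab$. Let $U$ be a union of disjoint increasing subsequences $I_1,\dots,I_a$ with $|U|=c_a(\pi)$. Let $V$ be a union of disjoint decreasing subsequences $D_1,\dots,D_b$ with $|V|=d_b(\pi)$. Put $X=U\cap V$. Each $I_k\cap D_l$ has at most one entry, so
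\[
ab\ge|X|=|U|+|V|-|U\cup V|\ge e_{ab}(\pi)=ab.
\]
Therefore $U\cup V=\pi$, and every $I_k$ meets every $D_l$. The set $X$ has $ab$ entries and avoids $\delta_{a+1}$ and $\iota_{b+1}$, so its pattern $w$ has the required rectangular shape.

Take $u\in I_k\setminus X$ and $v\in D_l\setminus X$, and let $x\in X$ be the entry common to $I_k$ and $D_l$. Then $v$ forms an inversion with $x$ and $u$ does not, so $u$ and $v$ lie in different boxes. Colour a box red if it contains an entry of $U\setminus X$, and blue otherwise. Then $X\cup R=U$ and $X\cup B=V$, and \eqref{eq:full} holds.
\end{proof}

\subsection{Removing the longest decorations}
A full pattern says that the boundary of the shape passes through a given point. To detect a cell we can ask for less. The shorter decorations in the reduced pattern are what will make our final result sharp.

\begin{theorem}\label{thm:cell}
Let $a,b\ge1$. The cell $(a,b)$ belongs to $\sh(\pi)$ if and only if $\pi$ contains one of the reduced patterns $G_{ab}(w,\chi)$.
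\end{theorem}

\begin{proof}
Suppose that $(a,b)\in\sh(\pi)$, and let $\tau$ be the shortest prefix whose shape has this cell. It is the last cell added to $\sh(\tau)$, so $(a+1,b+1)\notin\sh(\tau)$. By Lemmas~\ref{lem:excess} and~\ref{lem:full}, $\tau$ has an occurrence $X$ of some $F_{ab}(w,\chi)$. The last entry of $\tau$ belongs to $X$. Otherwise $X$ would be an occurrence of the full pattern in a shorter prefix, and the same two lemmas would put $(a,b)$ in the shape of that prefix. So all entries of $\pi\setminus\tau$ lie to the right of $X$, where the reduced pattern imposes no condition. Hence $X$ is an occurrence of $G_{ab}(w,\chi)$ in $\pi$.

Conversely, let $X$ be an occurrence of $G_{ab}(w,\chi)$, and let $\tau$ be the prefix ending at the last entry of $X$. It is enough to show that $(a,b)\in\sh(\tau)$. Let $R$ and $B$ be the sets of entries of $\tau$ in red and in blue boxes, so that
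\[
|\tau|=ab+|R|+|B|.
\]
Fix $0\le i<a$ and $0\le j<b$. Choose a union $R'\subseteq R$ of $i$ increasing subsequences with $|R'|=c_i(R)$, and a union $B'\subseteq B$ of $j$ decreasing subsequences with $|B'|=d_j(B)$.

We claim that $X\cup R'$ avoids $\delta_{a+1}$. Take a decreasing subsequence of this set, and let $D$ be its part in $X$. If $|D|\le1$, its length is at most $1+i\le a$. If $|D|\ge2$, the decoration belonging to $D$ shows that it has at most $a-|D|$ further entries. This proves the claim. In the same way, $X\cup B'$ avoids $\iota_{b+1}$.

Split $\tau$ into the three sets $R$, $X\cup B'$ and $B\setminus B'$. A union of $i$ increasing subsequences has at most $|R'|$ entries in the first set and at most $ib$ in the second. Hence
\[
c_i(\tau)\le|R'|+ib+|B|-|B'|.
\]
Splitting $\tau$ into $B$, $X\cup R'$ and $R\setminus R'$ gives
\[
d_j(\tau)\le|B'|+ja+|R|-|R'|.
\]
When we add these inequalities, the sizes of $R'$ and $B'$ cancel, and we obtain
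\[
e_{ij}(\tau)\le ib+ja-ab=ij-(a-i)(b-j)<ij.
\]
Lemma~\ref{lem:excess}(2) now shows that $(a,b)\in\sh(\tau)$.
\end{proof}

Theorem~\ref{thm:cell} describes $\A(\lambda)$ when $\lambda$ is a rectangle, and no description can use a pattern of length less than $ab$. Indeed, a decorated pattern is always contained in its own underlying permutation, whose shape must then contain $\lambda$.

\subsubsection*{Two columns}
When $b=2$, one colouring is enough for each $w$. Let $\chi_w$ colour a box red if it is aligned with both points of some increasing pair in $w$, and blue otherwise.

\begin{corollary}\label{cor:two}
The cell $(a,2)$ belongs to $\sh(\pi)$ if and only if $\pi$ contains $G_{a2}(w,\chi_w)$ for some $w$ whose shape has $a$ rows of length $2$.
\end{corollary}

\begin{proof}
We show that an occurrence of $G_{a2}(w,\chi)$ is also one of $G_{a2}(w,\chi_w)$. The blue decorations of the latter involve no boxes. Now consider a box to the left of the last point that is red in $\chi_w$. If it is blue in $\chi$, it must avoid $\iota_1$ and so is empty. Thus every relevant entry that is red in $\chi_w$ is red in $\chi$, and the red decorations hold as well.
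\end{proof}

For $a=2$ the possible $w$ are $2143$, $3412$, $2413$ and $3142$. A box can be shaded only if it is aligned with an increasing pair and inverted with the other two points, which must form a decreasing pair. This happens just for the central boxes of $2413$ and $3142$. We recover the known description of the permutations of hook shape.

\begin{corollary}[Atkinson~\cite{Atk}, see~\cite{MU}]
\[
\A((2,2))=\Av\left(2143,\ 3412,\
\mesh{4}{1/2,2/4,3/1,4/3}{2/2}\,,\
\mesh{4}{1/3,2/1,3/4,4/2}{2/2}\right).
\]
\end{corollary}

For $a=3$, Corollary~\ref{cor:two} describes $\A((2,2,2))$ with $25$ patterns. One of them has $w=326154$. Its central box $(3,3)$ is red and is inverted with the pair $61$, so it must avoid $21$. Placing $12$ or $21$ in that box gives
\[
\sh(32845176)=(4,2,2),\qquad \sh(32854176)=(3,3,1,1).
\]
The two permutations occupy the same boxes, but only the first shape contains $(2,2,2)$. We build on this example in Section~\ref{sec:lower}.

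\section{Describing permutations with a forbidden shape}

A \emph{corner} of $\lambda$ is a cell that is last in both its row and its column. A shape contains $\lambda$ exactly when it contains every corner of $\lambda$. We therefore need to express that several patterns occur in the same permutation.

\begin{lemma}\label{lem:and}
Let $P_1$ and $P_2$ be finite sets of monotone decorated patterns of rank at most $m$, with lengths at most $k_1$ and $k_2$ respectively. There is a finite set $P$ of monotone decorated patterns, of rank at most $m$ and length at most $k_1+k_2$, such that a permutation contains a member of $P$ if and only if it contains a member of $P_1$ and a member of $P_2$.
\end{lemma}

\begin{proof}
It is enough to treat one pair $p_1\in P_1$, $p_2\in P_2$ and take the union over all pairs. Consider the finitely many triples $(w,X_1,X_2)$ in which $X_t$ is an occurrence in $w$ of the classical pattern underlying $p_t$, and $w=X_1\cup X_2$. Every box of $w$ lies inside one box of $X_t$, and so does every point of $w\setminus X_t$.

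Let $(C,\delta_\ell)$ be a decoration of $p_t$. Let $E$ range over the decreasing subsequences, including the empty one, formed by points of $w$ lying in $C$. If some $E$ has length $\ell$, discard the triple. Otherwise, for each $E$, give $w$ the decoration saying that the set of its boxes that lie in $C$ and are inverted with every point of $E$ avoids $\delta_{\ell-|E|}$. For an occurrence of $w$, these conditions together say precisely that the entries in $C$ avoid $\delta_\ell$. Treat increasing decorations in the same way, using aligned boxes. The patterns obtained from the remaining triples have the required property.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\lambda$ be a nonempty partition and let $m\ge0$. If $\lambda_2\le m+1$ and $\lambda'_2\le m+1$, then $\A(\lambda)=\Av(P)$ for a finite set $P$ of monotone decorated patterns of rank at most $m$. Their lengths are at most $\sum ab$, where the sum is over the corners $(a,b)$ of $\lambda$.
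\end{proposition}

\begin{proof}
A corner $(1,b)$ is detected by the classical pattern $\iota_b$, and a corner $(a,1)$ by $\delta_a$. Any other corner has $2\le a\le\lambda'_2$ and $2\le b\le\lambda_2$. By Theorem~\ref{thm:cell} it is detected by monotone patterns of length $ab$ and rank at most $\max(a,b)-1\le m$. Combine the corners using Lemma~\ref{lem:and}.
\end{proof}

\subsection{Shorter decorations do not suffice}\label{sec:lower}
To \emph{inflate} an entry by a permutation is to replace it with a copy of that permutation, consecutive in both positions and values. Fix $r,s\ge1$ and $N\ge\max(r,s)$. Let $\alpha$ be obtained from $\iota_N$ by inflating every entry by $\delta_r$, and let $\beta$ be obtained from $\delta_N$ by inflating every entry by $\iota_s$. For a permutation $\rho$, possibly empty, let $W(\rho)$ be obtained from $25314$ by inflating its five entries, from left to right, by
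\[
\alpha,\quad\beta,\quad\rho,\quad\beta,\quad\alpha.
\]

\begin{lemma}\label{lem:wheel}
The first $r$ rows and the first $s$ columns of $\sh(W(\rho))$ each have at least $2N$ cells. The cell $(r+1,s+1)$ belongs to this shape if and only if $e_{rs}(\rho)<rs$.
\end{lemma}

\begin{proof}
An increasing subsequence has at most $N$ entries in a copy of $\alpha$ and at most $s\le N$ entries in a copy of $\beta$. It meets at most two of the four copies, since $2413$ avoids $123$. So it has at most $2N$ entries outside $\rho$. On the other hand, $\alpha$ splits into $r$ increasing subsequences of length $N$, and the blocks $\alpha,\rho,\alpha$ are placed in increasing order. It follows that
\[
c_i(W(\rho))=2Ni+c_i(\rho)\qquad(0\le i\le r).
\]
The same argument for decreasing subsequences gives
\[
d_j(W(\rho))=2Nj+d_j(\rho)\qquad(0\le j\le s).
\]
Greene's theorem now gives the first statement, and in particular $(r,s)$ belongs to the shape. Since $|W(\rho)|=2Nr+2Ns+|\rho|$, we have $e_{rs}(W(\rho))=e_{rs}(\rho)$. The second statement follows from Lemma~\ref{lem:excess}(1).
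\end{proof}

\begin{proposition}\label{prop:lower}
If $\lambda_2\ge m+2$ or $\lambda'_2\ge m+2$, then $\A(\lambda)$ is not the avoidance set of finitely many decorated patterns of rank at most $m$.
\end{proposition}

\begin{proof}
Reversal transposes shapes and preserves the rank of a pattern, so we may assume that $\lambda'_2\ge m+2$. Put
\[
r=\lambda'_2-1\ge m+1,\qquad s=\lambda_{r+1}-1\ge1.
\]
Then $(r+1,s+1)$ is the only cell of $\lambda$ lying neither in the first $r$ rows nor in the first $s$ columns.

Suppose that $\A(\lambda)=\Av(P)$, where the members of $P$ have rank at most $m$ and length at most $L$. Choose $N\ge\max(|\lambda|,s(L+1))$. Let $\rho$ be obtained from $\iota_N$ by inflating every entry by $\delta_{r-1}$. We call these $N$ blocks \emph{layers}. They are empty if $r=1$, which is possible only when $m=0$. We have $c_r(\rho)=|\rho|$ and $d_s(\rho)=s(r-1)$, so $e_{rs}(\rho)<rs$. By Lemma~\ref{lem:wheel}, the shape of $W(\rho)$ contains $\lambda$. Hence $W(\rho)$ has an occurrence $X$ of some $p\in P$.

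Since $N\ge s(L+1)$, there are $s$ consecutive layers that do not meet $X$. Lengthen each of them to $\delta_r$, and call the result $\rho^+$. Then $c_r(\rho^+)=|\rho^+|$ and $d_s(\rho^+)=rs$, so $e_{rs}(\rho^+)=rs$. By Lemma~\ref{lem:wheel}, $W(\rho^+)$ belongs to $\A(\lambda)$.

We claim that $X$ is still an occurrence of $p$ in $W(\rho^+)$. This is clear if $m=0$, so let $m\ge1$. Each lengthened layer lies in a single box of $X$, the same box as before. A set of at most $m\le r-1$ entries of $W(\rho^+)$ uses at most $r-1$ entries of each such layer. We can replace these by the same number of original entries of that layer, without changing the pattern of the set or the boxes it occupies. A violation of a decoration in $W(\rho^+)$ would therefore give one in $W(\rho)$. This proves the claim, which contradicts $W(\rho^+)\in\Av(P)$.
\end{proof}

Together, Propositions~\ref{prop:upper} and~\ref{prop:lower} give our main result.

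\begin{theorem}\label{thm:main}
For every nonempty partition $\lambda$, the set $\A(\lambda)$ is described by finitely many decorated patterns. For $m\ge0$ the following are equivalent.
\begin{enumerate}
\item $\A(\lambda)$ is the avoidance set of finitely many decorated patterns of rank at most $m$.
\item $\A(\lambda)$ is the avoidance set of finitely many monotone decorated patterns of rank at most $m$.
\item $\lambda_2\le m+1$ and $\lambda'_2\le m+1$.
\end{enumerate}
In particular, finitely many classical patterns suffice exactly when $\lambda$ is a hook. Finitely many mesh patterns suffice exactly when $\lambda$ is a hook or a hook with the cell $(2,2)$ added.
\end{theorem}

The description of $\A((3,2))$ in~\cite{MU} uses \emph{marked} mesh patterns, which may compare the number of entries in a set of boxes with a constant. These describe no further partitions. To see this, take $m=1$ in the proof of Proposition~\ref{prop:lower}, and let $K\ge s$ exceed all the constants in the markings. If $N\ge K(L+1)$, we can choose the $s$ layers inside a run of $K$ consecutive layers that miss $X$. The run lies in one box, and any set of boxes that includes it already has at least $K$ entries. Lengthening the layers then changes none of the comparisons.

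\subsection{Arbitrary sets of shapes}
For a set $\mathcal S$ of partitions, let $\sh^{-1}(\mathcal S)$ be the set of permutations with shape in $\mathcal S$. A set of permutations is \emph{first-order definable} if it is defined by a sentence whose variables range over entries and whose relations are equality, ``to the left of'' and ``below''. Albert, Bouvel and F\'eray~\cite{ABF} study this language and show that it expresses the usual notions of generalized pattern.

\begin{theorem}\label{thm:sets}
For a set $\mathcal S$ of partitions the following are equivalent.
\begin{enumerate}
\item $\sh^{-1}(\mathcal S)$ is the avoidance set of finitely many monotone decorated patterns.
\item $\sh^{-1}(\mathcal S)$ is the avoidance set of finitely many decorated patterns.
\item $\sh^{-1}(\mathcal S)$ is first-order definable.
\item There is an integer $T$ such that membership of a partition in $\mathcal S$ depends only on which cells $(a,b)$ with $a,b\le T$ it has.
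\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). An occurrence of a decorated pattern is expressed with existential quantifiers for its points and universal quantifiers for its decorations, so (2) implies (3).

Assume (3), with a sentence of quantifier depth $k$, and put $T=2^k$. We use two standard facts~\cite[Chapter~3]{Lib}. Two structures satisfy the same sentences of depth $k$ if the second player wins their $k$-round Ehrenfeucht--Fra\"iss\'e game, and the second player wins this game on any two finite linear orders with at least $2^k$ elements each.

Let $(a,b)$ be a corner of a partition $\mu$, with $b>T$. Inflate the entries of a decreasing permutation by $\iota_{\mu_1},\iota_{\mu_2},\dotsc$. By Greene's theorem the result has shape $\mu$, and shortening block $a$ by one entry removes the cell $(a,b)$. The second player wins on these two permutations, by using the strategy for linear orders inside block $a$ and copying moves outside it. So removing this corner does not affect membership in $\mathcal S$. The same holds for a corner with $a>T$, using an increasing permutation inflated by $\delta_{\mu'_1},\delta_{\mu'_2},\dotsc$. Removing such corners one at a time reduces $\mu$ to its intersection with the $T\times T$ square. This proves (4).

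Finally, assume (4). The condition $\sh(\pi)\notin\mathcal S$ is a finite disjunction of finite conjunctions of conditions of the forms $(a,b)\in\sh(\pi)$ and $(a,b)\notin\sh(\pi)$. By Theorem~\ref{thm:cell}, the first says that $\pi$ contains some $G_{ab}(w,\chi)$. By Lemmas~\ref{lem:excess} and~\ref{lem:full}, the second says that $\pi$ contains some $F_{ij}(w,\chi)$ with $i<a$ and $j<b$. Lemma~\ref{lem:and} handles the conjunctions, and a union of pattern sets handles the disjunction. This proves (1).
\end{proof}

\section{Open problems}

Three questions about the size of these descriptions remain.

\begin{enumerate}
\item Our patterns have the least possible length when $\lambda$ is a rectangle. For other partitions, how small can the longest pattern be? The answer lies between $|\lambda|$ and the sum in Proposition~\ref{prop:upper}.

\item For rectangles with two columns, and by symmetry for those with two rows, one colouring for each $w$ is enough. How many colourings are needed for larger rectangles?

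\item Theorem~\ref{thm:main} gives the least possible rank when one partition is forbidden. What is the least rank for a general set of shapes satisfying the conditions of Theorem~\ref{thm:sets}? In particular, which of these sets can be described by finitely many mesh patterns?
\end{enumerate}

\end{document}
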